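\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\BB}{\mathbb}
\newcommand{\g}{\mathfrak}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\HC}{\BB H_{\BB C}}
\newcommand{\M}{\operatorname{Mx}}

\usepackage[OT2,T1]{fontenc}
\newcommand\textcyr[1]{{\fontencoding{OT2}\fontfamily{wncyr}\selectfont #1}}
\newcommand{\Zh}{\textit{\textcyr{Zh}}}

\begin{document}

\title{\bf A Short Proof of the Quaternionic Second Order Pole Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frenkel and Libine extended the quaternionic analogue of Cauchy's formula for
the second order pole to Laurent polynomials, and thereby identified the
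regularized vacuum polarization diagram with the Maxwell operator.
Their proof rests on a decomposition of the quaternionic-valued functions into
thirteen irreducible components. We give a self-contained proof that needs no
such decomposition. By the resolvent identity, the scalar version of the
integral satisfies a matrix Euler-Poisson-Darboux equation, and one
differentiation of this equation on the diagonal yields the Maxwell operator.
We also give a brief proof that the three components which survive the
regularization are irreducible.
\end{abstract}

\section{Introduction}

In complex analysis, the square of the Cauchy kernel produces the derivative:
$$
f'(z) = \frac1{2\pi i} \oint \frac{f(w)\,dw}{(w-z)^2}.
$$
Frenkel and Libine \cite{FL1} found that the square of the Cauchy-Fueter kernel
produces the Maxwell operator
$$
\M F = \overrightarrow{\nabla} F \overleftarrow{\nabla} - \square F^+
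$$
on quaternionic-valued polynomials $F$.
In \cite{FL3} they passed to Laurent polynomials.
For this the two poles have to be separated:
\begin{equation}  \label{J}
(J_R F)(Z_1,Z_2) = \frac{12i}{\pi^3} \int_{W \in U(2)_R}
\frac{(W-Z_1)^{-1}}{N(W-Z_1)} \cdot F(W) \cdot \frac{(W-Z_2)^{-1}}{N(W-Z_2)} \,dV.
\end{equation}
Each of $Z_1$, $Z_2$ may lie in either of two domains $\BB D_R^{\pm}$, so
(\ref{J}) defines four maps $J^{++}$, $J^{--}$, $J^{+-}$, $J^{-+}$.
The last two are singular on the diagonal, which reflects the divergence of the
vacuum polarization diagram. The main theorem of \cite{FL3}, given in its
Subsection 6.2, says that the singularities cancel in the sum and identifies
the limit. Together with the diagonal values of $J^{++}$ and $J^{--}$, it gives
\begin{equation}  \label{J=Mx}
\bigl( (J^{++}+J^{--}-J^{+-}-J^{-+})F \bigr)(Z,Z) = (\M F)(Z).
\end{equation}

The proof in \cite{FL3} is the only one we know. It first finds all thirteen
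irreducible components of the space of Laurent polynomials under the conformal
Lie algebra, by calculations with explicit $K$-type bases that occupy
Sections 3--5 of that paper. The integrals are then tested on generators of the
components. The proof also uses the polynomial case from \cite{FL1} and the
scalar case from \cite{FL2}.

We replace this by a local argument. As noted in \cite{FL3}, the integral
(\ref{J}) is a second derivative of the scalar integral with kernel
$N(W-Z_1)^{-1} N(W-Z_2)^{-1}$. The resolvent identity shows that this kernel
satisfies
\begin{equation}  \label{EPD-intro}
\partial_1 (Z_1-Z_2) \partial_2 \, u = (\partial_1 - \partial_2) u,
\end{equation}
where $\partial_1$, $\partial_2$ are the matrices of partial derivatives in
$Z_1$, $Z_2$, acting on $u$ only. Since $W$ does not appear in
(\ref{EPD-intro}), every scalar integral satisfies it as well.
Differentiating (\ref{EPD-intro}) once at $Z_1=Z_2$ identifies the required
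second derivative with $\M$, for all functions at once and with the correct
constant (Proposition \ref{local-prop}).
Thus (\ref{J=Mx}) follows from its scalar counterpart, which we derive from the
Schur orthogonality relations.

The scalar counterpart is due to Frenkel and Libine \cite{FL2}, and so is the
method of evaluating the integral on $N(W)^{-1}$ and propagating the result by
equivariance. Equation (\ref{EPD-intro}) is a matrix form of the classical
Euler-Poisson-Darboux equation. Equations of this kind are known in conformal
field theory as the Casimir and constraint equations for blocks of the operator
product expansion \cite{CLMMS, BHHM}. For holomorphic representations, the
expansion of such intertwining operators along the diagonal is studied by
Nakahama \cite{N}. The conformal composition factors of differential forms go
back to Paneitz \cite{P}. Our contribution is the use of (\ref{EPD-intro}) in
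place of the composition series.

In Section \ref{prelim-section} we fix the notations and check equivariance.
Section \ref{local-section} contains the local argument.
In Section \ref{VP-section} we treat the scalar case and deduce the main result
(Theorem \ref{main-thm}). The statements in \cite{FL3} are phrased in terms of
irreducible components, and in Section \ref{irred-section} we recover that
phrasing. No result of \cite{FL1, FL2, FL3} is used in the proofs.
From representation theory we need only the Peter-Weyl theorem, the Schur
orthogonality relations and the Clebsch-Gordan rule for $U(2)$.

\section{Preliminaries}  \label{prelim-section}

\subsection{Notations}

We identify the complexified quaternions $\HC$ with complex $2 \times 2$
matrices $Z=(z_{ij})$ and write $N(Z) = \det Z$, $Z^+ = \tr(Z) - Z$, so that
$ZZ^+=N(Z)$. The matrix units are $E_{ij}$, and $\HC^{\times} = GL(2,\BB C)$. Let
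$$
\partial = \begin{pmatrix} \partial_{11} & \partial_{21} \\
\partial_{12} & \partial_{22} \end{pmatrix} = \frac12 \nabla,
\qquad \partial_{ij} = \frac{\partial}{\partial z_{ij}},
\qquad \square = 4N(\partial).
$$
Then $\tr(E\partial)$ is the derivative in the direction $E$,
$\partial N = Z^+$ and $\square N^{-1}=0$.
For any two matrices $X$, $E$ over a commutative ring,
\begin{equation}  \label{CH}
XEX + N(X) E^+ = \tr(EX) X,
\end{equation}
as one sees by multiplying $EX+(EX)^+ = \tr(EX)$ by $X$ on the left.

Let $\Zh = \BB C[z_{11},z_{12},z_{21},z_{22},N(Z)^{-1}]$ and
${\cal W} = {\cal W}' = \HC \otimes \Zh$. The Maxwell operator
$\M: {\cal W}' \to {\cal W}$ is given by
\begin{equation}  \label{Mx}
\M(fE) = 4 \bigl( \partial E \partial - N(\partial) E^+ \bigr) f,
\qquad f \in \Zh, \quad E \in \HC.
\end{equation}
For $n \ge 0$ and $k \in \BB Z$, let $\Zh_{n,k}$ be the span of the matrix
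coefficients of $N^k \otimes S^n$, where $S^n$ is the $n$-th symmetric power
of $\BB C^2$. Its elements are $N^k$ times harmonic polynomials of degree $n$,
and one of them is $z_{11}^n N^k$. By the Peter-Weyl theorem,
$\Zh = \bigoplus \Zh_{n,k}$, and the summands are irreducible and pairwise
non-isomorphic under $U(2) \times U(2)$. We group them as
\begin{equation}  \label{regions}
\Zh^+ = \bigoplus_{k \ge 0} \Zh_{n,k}, \qquad
\Zh^0 = \bigoplus_{-n-1 \le k \le -1} \Zh_{n,k}, \qquad
\Zh^- = \bigoplus_{k \le -n-2} \Zh_{n,k}.
\end{equation}
Throughout, $\epsilon$ ranges over $\{+,0,-\}$, and $P^{\epsilon}$ is the
projection onto $\Zh^{\epsilon}$ or $\HC \otimes \Zh^{\epsilon}$.

Fix $R>0$ and let
$$
U(2)_R = \{ ZZ^*=R^2 \}, \qquad \BB D_R^+ = \{ ZZ^*<R^2 \}, \qquad
\BB D_R^- = \{ ZZ^*>R^2 \}.
$$
Let $dV = \frac14 dz_{11} \wedge dz_{12} \wedge dz_{21} \wedge dz_{22}$.
The cycle $U(2)_R$ is oriented so that
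$d\mu = \frac{i}{2\pi^3} N(W)^{-2}\,dV$ is its invariant probability measure.
For $Z_1, Z_2 \in \BB D_R^+ \sqcup \BB D_R^-$, the scalar version of (\ref{J}) is
$$
(I_R f)(Z_1,Z_2) = \frac{i}{2\pi^3} \int_{W \in U(2)_R} \kappa \cdot f(W) \,dV,
\qquad \kappa = \frac1{N(Y_1) N(Y_2)}, \quad Y_j = W-Z_j.
$$
We write $I^{+-}f$ and $J^{+-}F$ for the restrictions of $I_Rf$ and $J_RF$ to
$\BB D_R^+ \times \BB D_R^-$, and likewise for the other signs.
Let $\partial_j$ denote $\partial$ in the variable $Z_j$. Then
\begin{equation}  \label{d-kappa}
\partial_j \kappa = Y_j^{-1} \kappa, \qquad
\partial_1 E \partial_2 \,\kappa = Y_1^{-1} E Y_2^{-1} \kappa, \qquad
\partial_2 E \partial_1 \,\kappa = Y_2^{-1} E Y_1^{-1} \kappa,
\end{equation}
and therefore
\begin{equation}  \label{I-J}
J_R(fE) = 24 \, \partial_1 E \partial_2 \, (I_R f).
\end{equation}

\subsection{Actions of the Conformal Lie Algebra}

To an element
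$x = \bigl(\begin{smallmatrix} A & B \\ C & D \end{smallmatrix}\bigr)$ of
$\g g = \g{gl}(2,\HC)$ we attach
$$
v(Z) = ZCZ + ZD - AZ - B, \qquad \alpha(Z) = ZC-A, \qquad \beta(Z) = CZ+D
$$
and the vector field $\xi = \tr(v\partial)$.
The actions of $\g g$ on $\Zh$, ${\cal W}$ and ${\cal W}'$ used in \cite{FL3} are
\begin{align*}
\rho_1(x) f &= \xi f + \tr(\alpha+\beta) f, \\
\rho_2(x) F &= \rho_1(x) F + \beta F + F \alpha, \\
\rho'_2(x) F &= \rho_1(x) F - \alpha F - F \beta.
\end{align*}
On scalar and $\HC$-valued functions of two variables, $\g g$ acts by
\begin{align*}
\pi^0(x) u &= (\xi_{Z_1} + \xi_{Z_2}) u
+ \tr \bigl( \beta(Z_1) + \alpha(Z_2) \bigr) u, \\
\pi(x) G &= \pi^0(x) G + \beta(Z_1) G + G \alpha(Z_2).
\end{align*}
Restriction to the diagonal takes $\pi^0$ to $\rho_1$ and $\pi$ to $\rho_2$.
We denote by $\g k \subset \g g$ the subalgebra $B=C=0$; it acts irreducibly on
each $\Zh_{n,k}$.

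\begin{lem}  \label{equiv-lem}
For all $x \in \g g$, we have $I_R \circ \rho_1(x) = \pi^0(x) \circ I_R$ and
$J_R \circ \rho'_2(x) = \pi(x) \circ J_R$.
\end{lem}

\begin{proof}
Expanding the products, one finds
$$
v(W)-v(Z) = \alpha(W) (W-Z) + (W-Z) \beta(Z)
= \alpha(Z) (W-Z) + (W-Z) \beta(W).
$$
Letting $W \to Z$ gives $\dv \xi = 2\tr(\alpha+\beta)$.
For $\delta = \xi_W + \xi_{Z_1} + \xi_{Z_2}$, the same identities give
\begin{gather*}
\delta Y_1^{-1} = - Y_1^{-1} \alpha(W) - \beta(Z_1) Y_1^{-1}, \qquad
\delta Y_2^{-1} = - Y_2^{-1} \alpha(Z_2) - \beta(W) Y_2^{-1}, \\
\delta \kappa = - \tr \bigl( \alpha(W) + \beta(W) + \beta(Z_1) + \alpha(Z_2)
\bigr) \kappa.
\end{gather*}
By the Leibniz rule, with $f$, $F$ and $\dv\xi$ evaluated at $W$,
\begin{align*}
\bigl( \pi^0(x) + \xi_W + \dv\xi \bigr) (\kappa f) &= \kappa \cdot \rho_1(x) f, \\
\bigl( \pi(x) + \xi_W + \dv\xi \bigr) (\kappa Y_1^{-1} F Y_2^{-1})
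&= \kappa Y_1^{-1} \bigl( \rho'_2(x) F \bigr) Y_2^{-1}.
\end{align*}
Now integrate over $U(2)_R$. Any form $(\xi_W + \dv\xi)\Phi \,dV$ equals
$d(\Phi \,\iota_{\xi} dV)$ and contributes zero.
\end{proof}

\begin{lem}  \label{gen-lem}
Each $\Zh^{\epsilon}$ is contained in the submodule of $(\rho_1,\Zh)$ generated
by the powers of $N$ that lie in $\Zh^{\epsilon}$.
\end{lem}

\begin{proof}
The operators $\partial_{22}$ and $T = \tr(ZE_{11}Z\partial) + 2z_{11}$ belong
to $\rho_1(\g g)$, and
\begin{equation}  \label{moves}
\partial_{22} (z_{11}^n N^k) = k \, z_{11}^{n+1} N^{k-1}, \qquad
T (z_{11}^n N^k) = (n+k+2) \, z_{11}^{n+1} N^k.
\end{equation}
So, in the three cases of (\ref{regions}), $z_{11}^n N^k$ is a multiple of
$T^n N^k$, of $T^{n+k+1} \partial_{22}^{-k-1} N^{-1}$ and of
$\partial_{22}^n N^{n+k}$ respectively. This function generates $\Zh_{n,k}$
under $\g k$.
\end{proof}

\section{The Maxwell Operator on the Diagonal}  \label{local-section}

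Let $Y=Z_1-Z_2$. In expressions such as $\partial_1 Y \partial_2$, the entries
of $Y$ are coefficients and are not differentiated.

\begin{lem}  \label{EPD-lem}
For each $f \in \Zh$, the function $u = I_R f$ satisfies
\begin{equation}  \label{EPD}
N(\partial_1) u = N(\partial_2) u = 0, \qquad
\partial_1 Y \partial_2 \, u = \partial_2 Y \partial_1 \, u
= (\partial_1 - \partial_2) u.
\end{equation}
\end{lem}

\begin{proof}
It is enough to check this for the kernel $\kappa$, which is harmonic in each
$Z_j$. Since $Y=Y_2-Y_1$, we have
$Y_1^{-1} Y Y_2^{-1} = Y_2^{-1} Y Y_1^{-1} = Y_1^{-1} - Y_2^{-1}$.
Now apply (\ref{d-kappa}).
\end{proof}

\begin{prop}  \label{local-prop}
Let $u$ be a holomorphic solution of (\ref{EPD}) near a point of the diagonal,
and let $f(Z)=u(Z,Z)$. Then, for every $E \in \HC$,
$$
24 \, (\partial_1 E \partial_2 \, u)(Z,Z) = \M(fE)(Z).
$$
\end{prop}

\begin{proof}
Let $p = \partial_1+\partial_2$ and $q = \partial_1-\partial_2$.
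We write $\equiv$ between two operators if their values on $u$ agree on the
diagonal. The derivative $\tr(Eq)$ sends $Y$ to $2E$. Applying it to the second
group of equations in (\ref{EPD}), setting $Y=0$ and using (\ref{CH}), we get
$$
2\,\partial_1 E \partial_2 \equiv 2\,\partial_2 E \partial_1
\equiv \tr(Eq) \, q = qEq + N(q)E^+.
$$
By the first group, $N(p)+N(q) = 2N(\partial_1)+2N(\partial_2) \equiv 0$. Hence
$$
pEp - N(p)E^+ \equiv 2\,\partial_1 E \partial_2 + 2\,\partial_2 E \partial_1
+ qEq + N(q)E^+ \equiv 6\,\partial_1 E \partial_2.
$$
By the chain rule and (\ref{Mx}), the left hand side applied to $u$ equals
$\frac14 \M(fE)$ on the diagonal.
\end{proof}

\section{Polarization of Vacuum}  \label{VP-section}

\subsection{The Scalar Case}

For $(Z_1,Z_2) \in \HC \times \HC^{\times}$, let $\lambda_1$, $\lambda_2$ be the
eigenvalues of $Z_1Z_2^{-1}$, and let
$\lambda(t) = (1-t)\lambda_1 + t\lambda_2$, $0 \le t \le 1$, run over the
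segment $[\lambda_1,\lambda_2]$. Consider the open sets
$$
\Omega^{+-} = \{ 1 \notin [\lambda_1,\lambda_2] \}, \qquad
V = \{ 0 \notin [\lambda_1,\lambda_2] \}, \qquad
\Lambda = \{ \im\lambda_1 \cdot \im\lambda_2 > 0 \},
$$
and let $\Omega^{-+}$ be obtained from $\Omega^{+-}$ by exchanging $Z_1$ and
$Z_2$. Then $\Omega^{\pm\mp} \supset \BB D_R^{\pm} \times \BB D_R^{\mp}$,
the set $V \subset \HC^{\times} \times \HC^{\times}$ contains the diagonal, and
$\Lambda \subset \Omega^{+-} \cap \Omega^{-+} \cap V$.
(The set $\Omega^{+-} \cap \Omega^{-+}$ is called $\Omega_0$ in \cite{FL3}.)

The sets $\Omega^{\pm\mp}$ and $V$ are connected. Indeed,
$c \notin [\lambda_1,\lambda_2]$ means that both eigenvalues of
$Z_1Z_2^{-1}-c$ lie in an open half-plane bounded by a line through $0$.
We can rotate this matrix by scalars $e^{i\theta}$ until it is the right
half-plane, and then join the matrix to the identity by a segment. The other
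coordinate $Z_2$ ranges over the connected group $\HC^{\times}$.
Thus holomorphic extensions to these sets are unique, and we keep the same
names for them.

\begin{prop}  \label{scalar-prop}
Let $f \in \Zh$.
\begin{enumerate}
\item
The functions $I^+f := I^{++}f$ and $I^-f := I^{--}f$ are given by elements of
$\Zh \otimes \Zh$. The functions $I^{\pm\mp}f$ extend holomorphically to
$\Omega^{\pm\mp}$, and the restriction of $-(I^{+-}+I^{-+})f$ to $\Lambda$
extends to a holomorphic function $I^0f$ on $V$.
\item
We have $(I^{\epsilon}f)(Z,Z) = (P^{\epsilon}f)(Z)$ for all $\epsilon$ and
$Z \in \HC^{\times}$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with the powers of $N$. Let $\chi_n$ be the character of $S^n$. From
$N(1-X)^{-1} = \sum_n \chi_n(X)$, $\|X\|<1$, we obtain, uniformly in
$W \in U(2)_R$,
\begin{equation}  \label{expansion}
\frac1{N(W-Z)} = \begin{cases}
N(W)^{-1} \sum_{n \ge 0} \chi_n(ZW^{-1}) & \text{if $Z \in \BB D_R^+$;} \\
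N(Z)^{-1} \sum_{n \ge 0} \chi_n(WZ^{-1}) & \text{if $Z \in \BB D_R^-$.}
\end{cases}
\end{equation}
Since $\chi_n(X)=\chi_n(X^+)$, the two kinds of terms are related by
$$
N(W)^n \chi_n(ZW^{-1}) = \chi_n(WZ^+) = N(Z)^n \chi_n(WZ^{-1}).
$$
So $I_R N^k$ can be read off from the Schur orthogonality relations
$$
\int_{U(2)_R} N(W)^j \chi_m(Z_1W^{-1}) \chi_n(WZ_2^+) \,d\mu
= \delta_{j0} \, \delta_{mn} \frac{\chi_n(Z_1Z_2^+)}{n+1}.
$$
We find, for $k \ge 0$,
\begin{gather*}
I^{++} N^k = \frac{\chi_k(Z_1Z_2^+)}{k+1}, \qquad
I^{--} N^{-k-2} = \frac{\chi_k(Z_1Z_2^+)}{(k+1) N(Z_1Z_2)^{k+1}}, \\
I^{+-} N^{-1} = \frac1{N(Z_2)} \sum_{n \ge 0} \frac{\chi_n(Z_1Z_2^{-1})}{n+1}
= \frac1{N(Z_2)} \int_0^1 \frac{dt}{1-\lambda(t)},
\end{gather*}
where we used $\chi_n(Z_1Z_2^{-1}) = (n+1) \int_0^1 \lambda(t)^n \,dt$.
Each of these three maps annihilates all other powers of $N$, and $I^{-+}$
differs from $I^{+-}$ by the exchange of $Z_1$ and $Z_2$.

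On the diagonal, the first two functions equal $N^k$ and $N^{-k-2}$.
The last integral is holomorphic and symmetric in $\lambda_1$, $\lambda_2$,
hence holomorphic on $\Omega^{+-}$.
On $\Lambda$, both eigenvalues lie in a half-plane that avoids $0$ and $1$.
Substituting $w \mapsto 1/w$ in the integral for $I^{-+}N^{-1}$ and using
$N(Z_1) = \lambda_1\lambda_2 N(Z_2)$, we get, for $\lambda_1 \ne \lambda_2$,
\begin{multline*}
-(I^{+-}+I^{-+}) N^{-1}
= \frac1{N(Z_2)(\lambda_2-\lambda_1)} \int_{\lambda_1}^{\lambda_2}
\Bigl( \frac1{w(1-w)} - \frac1{1-w} \Bigr) dw \\
= \frac1{N(Z_2)} \int_0^1 \frac{dt}{\lambda(t)}.
\end{multline*}
By continuity, the two ends agree on all of $\Lambda$. The last expression is
holomorphic on $V$ and equals $N^{-1}$ on the diagonal.
This proves the proposition for the powers of $N$.

Now fix $\epsilon$, and consider those $f$ for which part 1 holds,
$I^{\epsilon}f$ restricts to $f$ on the diagonal, and $I^{\epsilon'}f=0$ for
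$\epsilon' \ne \epsilon$. By Lemma \ref{equiv-lem} they form a submodule of
$\Zh$, because $\pi^0(x)$ is a differential operator with polynomial
coefficients that restricts to $\rho_1(x)$ on the diagonal.
By Lemma \ref{gen-lem}, this submodule contains $\Zh^{\epsilon}$.
\end{proof}

The identities of Lemmas \ref{equiv-lem} and \ref{EPD-lem} persist under
analytic continuation. Hence each $I^{\epsilon}$ is equivariant, and each
$I^{\epsilon}f$ satisfies (\ref{EPD}) on $V$. By part 2, $P^{\epsilon}$ commutes
with $\rho_1(\g g)$, which contains all $\partial_{ij}$. Therefore,
\begin{equation}  \label{MP}
\M \circ P^{\epsilon} = P^{\epsilon} \circ \M.
\end{equation}

\subsection{The Spinor Case}

Let ${\cal Q}'^{\epsilon}$ be the image of $\HC \otimes \Zh^{\epsilon}$ in
${\cal Q}' = {\cal W}'/\ker\M$. By (\ref{MP}),
$$
{\cal Q}' = {\cal Q}'^+ \oplus {\cal Q}'^0 \oplus {\cal Q}'^-.
$$

\begin{thm}  \label{main-thm}
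Let $F \in {\cal W}'$.
\begin{enumerate}
\item
The functions $J^+F := J^{++}F$ and $J^-F := J^{--}F$ are given by elements of
$\HC \otimes \Zh \otimes \Zh$. The functions $J^{\pm\mp}F$ extend
holomorphically to $\Omega^{\pm\mp}$, and the restriction of
$-(J^{+-}+J^{-+})F$ to $\Lambda$ extends to a holomorphic function $J^0F$ on $V$.
\item
The operators $(\M^{\epsilon}F)(Z) := (J^{\epsilon}F)(Z,Z)$ satisfy
$\M^{\epsilon} = \M \circ P^{\epsilon}$. In particular, the limit
$$
(\M^0 F)(Z) =
\lim_{\genfrac{}{}{0pt}{}{Z_1,Z_2 \to Z}{(Z_1,Z_2) \in \Lambda}}
- \bigl( (J^{+-}+J^{-+})F \bigr)(Z_1,Z_2), \qquad Z \in \HC^{\times},
$$
exists and defines an element of ${\cal W}$, and formula (\ref{J=Mx}) holds:
$\M^+ + \M^0 + \M^- = \M$.
\item
Each $\M^{\epsilon}: (\rho'_2,{\cal W}') \to (\rho_2,{\cal W})$ is
$\g{gl}(2,\HC)$-equivariant, and each ${\cal Q}'^{\epsilon}$ is a submodule of
${\cal Q}'$. The operator $\M^{\epsilon}$ annihilates $\ker\M$, equals $\M$ on
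${\cal Q}'^{\epsilon}$ and annihilates the other two summands of ${\cal Q}'$.
\item
For $Z \in U(2)_R$, we have, in terms of the convergent integrals (\ref{J}),
\begin{multline*}
(\M^0 F)(Z) = - \lim_{\theta \to 0} \lim_{s \to 1} \Bigl(
(J_RF)(se^{i\theta}Z, s^{-1}e^{-i\theta}Z) \\
+ (J_RF)(s^{-1}e^{i\theta}Z, se^{-i\theta}Z) \Bigr).
\end{multline*}
\end{enumerate}
\end{thm}

\begin{proof}
Part 1 follows from (\ref{I-J}) and Proposition \ref{scalar-prop}, with
$J^{\epsilon}(fE) = 24\,\partial_1 E \partial_2 \,(I^{\epsilon}f)$.
The function $I^{\epsilon}f$ satisfies (\ref{EPD}) and restricts to
$P^{\epsilon}f$ on the diagonal, so Proposition \ref{local-prop} gives part 2.

By Lemma \ref{equiv-lem} and analytic continuation, $J^{\epsilon}$ is
equivariant. Hence so are the operators $\M^{\epsilon}$ and their sum $\M$.
The last sentence of part 3 follows from
$\M^{\epsilon} = \M \circ P^{\epsilon} = P^{\epsilon} \circ \M$.
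It shows that ${\cal Q}'^{\epsilon}$ is the common kernel in ${\cal Q}'$ of the
other two operators, and thus a submodule.

In part 4, for $s \ne 1$ one of the two terms is a value of $J^{+-}F$ and the
other is a value of $J^{-+}F$. As $s \to 1$, both arguments tend to
$(e^{i\theta}Z, e^{-i\theta}Z)$, which lies in $\Lambda$ for
$0<|\theta|<\pi/2$. So the inner limit is
$-(J^0F)(e^{i\theta}Z, e^{-i\theta}Z)$, and we can let $\theta \to 0$.
\end{proof}

\section{Irreducible Components}  \label{irred-section}

\subsection{Irreducibility of ${\cal Q}'^+$, ${\cal Q}'^0$ and ${\cal Q}'^-$}

In \cite{FL3}, part 3 of Theorem \ref{main-thm} takes the form that $\M^0$
annihilates every irreducible component of ${\cal W}'$ other than
${\cal Q}'^0$. To obtain this wording, it only remains to show that
${\cal Q}'^0$ is itself irreducible. As in Subsection 5.1 of \cite{FL3}, we
detect submodules by their $\g k$-types of the form $S^n \boxtimes S^n$.
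A duality argument spares us all calculations with the other $\g k$-types.

\begin{prop}  \label{irred-prop}
The modules ${\cal Q}'^+$, ${\cal Q}'^0$ and ${\cal Q}'^-$ are irreducible.
\end{prop}

\begin{proof}
By (\ref{CH}) and (\ref{Mx}), $\M F = 4\,\partial \tr(\partial F) - 2\,\square F^+$
and $\M \circ \partial^+ = 0$. Consider the bilinear form
$$
\langle F,G \rangle = \int_{U(2)_R} \tr(\M F \cdot G) \,dV.
$$
Integration by parts shows that it is symmetric. By the Peter-Weyl theorem its
radical is $\ker\M$, so it is non-degenerate on ${\cal Q}'$.
It is $\g g$-invariant, because $\M$ is equivariant and
$\tr(\rho_2(x)H \cdot G) + \tr(H \cdot \rho'_2(x)G) = (\xi+\dv\xi)\tr(HG)$.

{\em Step 1.} For $\tau=(n,k)$ with $n \ge 1$, let $M_{\tau}$ be the image of
$\Zh_{n,k} \cdot Z$ in ${\cal Q}'$, and let $\tau^* = (n,-n-k-2)$.
A function $f \in \Zh_{n,k}$ has degree $n+2k$ and satisfies
$N \square f = 4k(n+k+1)f$. Hence
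$$
\M(fZ) = 4(n+2k+2)\,\partial f - 2 Z^+ \square f, \qquad
\tr \bigl( \M(fZ) \cdot Z \bigr) = 4n(n+2) f.
$$
For $n=0$, the first formula gives $\M(N^kZ)=0$. Since
$fE = \tr(E\partial)(fZ) - \bigl( \tr(E\partial)f \bigr) Z$, it follows that
the spaces $M_{\tau}$ generate ${\cal Q}'$.
The second formula shows that $M_{\tau} \ne 0$ and
$\langle M_{\tau}, M_{\tau^*} \rangle \ne 0$.

The maps $f \mapsto fZ$ and $f \mapsto \partial^+(Nf)$ from $(\rho_1,\Zh)$ to
$(\rho'_2,{\cal W}')$ commute with $\g k$. By the Clebsch-Gordan rule, the
$\g k$-type of $\Zh_{n,k}$ occurs in ${\cal W}'$ twice, namely in
$\HC \otimes \Zh_{n+1,k}$ and in $\HC \otimes \Zh_{n-1,k+1}$.
The copy $\partial^+ \Zh_{n,k+1}$ lies in $\ker\M$, so $M_{\tau}$ is the only
copy in ${\cal Q}'$. For a submodule ${\cal U} \subset {\cal Q}'$, let
$\Sigma({\cal U}) = \{ \tau ;\: M_{\tau} \subset {\cal U} \}$.
By Schur's lemma,
\begin{equation}  \label{duality}
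\tau \notin \Sigma({\cal U}) \quad \Longleftrightarrow \quad
\tau^* \in \Sigma({\cal U}^{\perp}).
\end{equation}
If ${\cal U} \ne 0$, then ${\cal U}^{\perp} \ne {\cal Q}'$ cannot contain all
the $M_{\tau}$, so $\Sigma({\cal U})$ is non-empty.

{\em Step 2.} Write $z=z_{11}$. The element
$\partial^+(z^{n+1}N^k) = (n+1) z^nN^kE_{22} + k z^{n+1}N^{k-1}Z$ is zero in
${\cal Q}'$, and $ZE_{11}Z = zZ-NE_{22}$ by (\ref{CH}).
So (\ref{moves}) gives the following equalities in ${\cal Q}'$:
\begin{align*}
\partial_{22}(z^nN^kZ) &= k z^{n+1}N^{k-1}Z + z^nN^kE_{22}
= \tfrac{nk}{n+1} \, z^{n+1}N^{k-1}Z, \\
\rho'_2 \bigl(\begin{smallmatrix} 0 & 0 \\ E_{11} & 0 \end{smallmatrix}\bigr)
(z^nN^kZ) &= (n+k+1) z^{n+1}N^kZ + z^nN^{k+1}E_{22} \\
&= \tfrac{n(n+k+2)}{n+1} \, z^{n+1}N^kZ.
\end{align*}
Thus $\Sigma({\cal U})$ is closed under the moves $(n,k) \to (n+1,k-1)$ for
$k \ne 0$ and $(n,k) \to (n+1,k)$ for $n+k \ne -2$.
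The involution $\tau \mapsto \tau^*$ exchanges the two kinds of moves, so by
(\ref{duality}) the complement of $\Sigma({\cal U})$ is closed under them too.
Within each of the three regions in (\ref{regions}), any two points can be
moved to a common point. Hence $\Sigma({\cal U})$ is a union of regions
(with $n \ge 1$).

{\em Step 3.} The three modules ${\cal Q}'^{\epsilon}$ are non-zero, since they
contain the classes of $zN^kZ$ for $k=0,-2,-4$ respectively. The sets
$\Sigma({\cal Q}'^{\epsilon})$ are therefore non-empty and disjoint, so each is
a single region. If $0 \ne {\cal U} \subset {\cal Q}'^{\epsilon}$ is a
submodule, it follows that $\Sigma({\cal U}) = \Sigma({\cal Q}'^{\epsilon})$.
Then the sum of ${\cal U}$ and the other two summands contains every $M_{\tau}$
and equals ${\cal Q}'$. Hence ${\cal U} = {\cal Q}'^{\epsilon}$.
\end{proof}

\begin{rem}
The modules called ${\cal Q}'^{\epsilon}$ in \cite{FL3} are defined by lists of
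functions that lie in $\HC \otimes \Zh^{\epsilon}$, so they are the same as
ours. The other ten components found there are those of $\ker\M$; they include
the one-dimensional component spanned by $N(Z)^{-1}Z$.
Theorem \ref{main-thm} treats all of them together.
\end{rem}

\subsection{Kernels of the Maps $J^{\epsilon}$}

Subsection 6.1 of \cite{FL3} also describes $J^{++}$ and $J^{--}$ away from the
diagonal. This is not needed for Theorem \ref{main-thm}, but it follows from
the same equations (\ref{EPD}).
Since $\partial^+\partial = \partial\partial^+ = N(\partial)$, each
$J^{\epsilon}F$ is left regular in $Z_1$ and right regular in $Z_2$, that is,
annihilated by $\partial_1^+$ on the left and by $\partial_2^+$ on the right.
By (\ref{expansion}), $J^+F$ is a polynomial, and $J^-F$ has only terms of
negative degree in each variable. By the next proposition, $J^{\epsilon}$
annihilates all irreducible components other than ${\cal Q}'^{\epsilon}$.

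\begin{prop}
We have $\ker J^{\epsilon} = \ker \M^{\epsilon}$.
\end{prop}

\begin{proof}
Suppose that $G = J^{\epsilon}F$ is not zero; we must show that it is not zero
on the diagonal. We have $G = \sum_i \partial_1 E_i \partial_2 \, u_i$, where
$E_i \in \HC$ and the $u_i$ satisfy (\ref{EPD}). With $q=\partial_1-\partial_2$,
$$
h := \tr(YG) = \sum\nolimits_i \tr(E_i q) \, u_i,
$$
so $h$ is harmonic in $Z_1$. By (\ref{EPD}), the operator
$L = \tr(Y\partial_1 Y\partial_2) - \tr(Yq)$ annihilates each $u_i$.
Applying $\tr(E_iq)$ to $Lu_i=0$, using (\ref{EPD}) again and summing over $i$,
we get $Lh+2h=0$.

In the coordinates $Z=Z_2$ and $Y$, we have $\partial_1=\partial_Y$ and
$\partial_2 = \partial_Z-\partial_Y$. Let $G_m$, of degree $m$, be the lowest
non-zero term in the expansion of $G$ in powers of $Y$.
It is both left and right regular in $Y$. In the identity
$$
X \tr(YG_m) - \tr(YX) G_m = (G_mX^+)^+Y^+ - Y^+X^+G_m,
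$$
let $X$ be $\partial_Y$ acting on $G_m$ only. The right hand side vanishes, and
we obtain $\partial_Y \bigl( \tr(YG_m) \bigr) = (m+1)G_m$.
So the lowest term of $h$ is $\tr(YG_m) \ne 0$, which is harmonic of degree
$m+1$ in $Y$. By (\ref{CH}), the term of this degree in $Lh$ is
$-(m+1)(m+2) \tr(YG_m)$. Hence $(m+1)(m+2)=2$ and $m=0$.
\end{proof}

\end{document}
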